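\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\md}{\overline{\Delta}}

\title{$K_t$-minor-free graphs with the maximum number of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For large $t$ we prove a sharp upper bound on the number of cliques in an $n$-vertex graph with no $K_t$ minor. It is attained precisely by the graphs formed by gluing copies of one complete multipartite graph along maximum cliques. The previous best bound, due to Fox and Wei, was sharp up to a factor $2^{o(t)}$. We also prove a conjecture of Wood: there is a constant $\lambda<1$ such that, for every $t$ and every $k>\lambda t$, the number of $k$-cliques is maximised by the $(t-2)$-trees.
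\end{abstract}

\section{Introduction}\label{sec:intro}

The extremal counting of subgraphs in minor-closed classes goes back to 1979, when Hakimi and Schmeichel~\cite{hakimi} found the largest possible numbers of triangles and of 4-cycles in a planar graph. For the class of all graphs with no $K_t$ minor, the subgraphs which have been studied most are the cliques. We write $f(n,t)$ for the maximum number of cliques, including the empty one, in an $n$-vertex graph with no $K_t$ minor, and $f_k(n,t)$ for the maximum number of cliques with exactly $k$ vertices. Thus $f_2(n,t)$ is the classical extremal function, which for large $n$ has order $nt\sqrt{\log t}$ by work of Kostochka~\cite{kostochka} and Thomason~\cite{thomason}.

Bounds on $f(n,t)$ were needed by Reed and Wood~\cite{reedwood} for a separator algorithm, and by Norine, Seymour, Thomas, and Wollan~\cite{nstw} for the enumeration of minor-closed classes. Their arguments give $f(n,t)\leq 2^{O(t\sqrt{\log t})}n$. This was improved to $2^{O(t\log\log t)}n$ by Fomin, Oum, and Thilikos~\cite{fomin}, and to $2^{5t+o(t)}n$ by Lee and Oum~\cite{leeoum}. In 2017 Fox and Wei~\cite{foxwei} proved that $f(n,t)\leq 3^{2t/3+o(t)}n$, which matches a construction of Wood~\cite{wood07} up to the $o(t)$ in the exponent.

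Wood~\cite{wood16} determined both $f(n,t)$ and $f_k(n,t)$ for $t\leq 9$. The natural examples are built by the following operation.

\begin{definition}\label{def:cockade}
The \emph{$(H,r)$-cockades} form the smallest family of graphs which contains $H$ and is closed under taking two disjoint members and identifying an $r$-clique of one with an $r$-clique of the other. A $(K_{t-1},t-2)$-cockade is called a \emph{$(t-2)$-tree}.
\end{definition}

If $H$ has no $K_t$ minor, then neither does any $(H,r)$-cockade. Although $(t-2)$-trees are far from having the most edges when $t$ is large, Wood predicted that they have the most large cliques.

\begin{conjecture}[\cite{wood16}]\label{conj:wood}
There exists $\lambda<1$ such that for all $t\geq 4$, $k>\lambda t$, and $n\geq t-1$,
\begin{equation}\label{eq:wood}
f_k(n,t)=\binom{t-2}{k}+(n-t+2)\binom{t-2}{k-1}.
\end{equation}
\end{conjecture}

Both sides vanish for $k\geq t$, and Wood proved the case $k=t-1$. Shi and Wei~\cite{shiwei} determined the logarithm of $f_k(n,t)/n$ asymptotically when $t-k\gg\log t$. Their result supports the conjecture in this approximate sense once $k$ is somewhat larger than $2t/3$, but gives no exact values.

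In this paper we remove the error term from the theorem of Fox and Wei, and we prove Conjecture~\ref{conj:wood}. Given $t$, define integers $p$, $q$, and $w$ by
\[
3p+2q=2t-1,\qquad q\in\{0,1,2\},\qquad w=p+q.
\]
Let $B_t$ be the complete multipartite graph with $p$ parts of size 2 and $q$ parts of size~1. At most $w$ branch sets of a complete minor of $B_t$ are single vertices, so there are at most $w+p/2<t$ branch sets in all. Hence $B_t$ has no $K_t$ minor.

\begin{theorem}\label{thm:total}
Let $t$ be sufficiently large and let $n>w$. Every $n$-vertex graph $G$ with no $K_t$ minor has at most
\[
2^w+\frac{3^p2^q-2^w}{p}\,(n-w)
\]
cliques, with equality if, and only if, $G$ is a $(B_t,w)$-cockade. Hence this expression equals $f(n,t)$ whenever $p$ divides $n-w$, and $\lim_{n\to\infty}f(n,t)/n=(3^p2^q-2^w)/p$.
\end{theorem}

\begin{theorem}\label{thm:wood}
There exists $\lambda<1$ such that~\eqref{eq:wood} holds for all $t\geq4$, $\lambda t<k<t$, and $n\geq t-1$. Moreover, in this range the extremal graphs are exactly the $(t-2)$-trees.
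\end{theorem}

The vertex-deletion step in the proof of Lemma~\ref{lem:no_tile} parallels the argument by which Savery~\cite{savery} found the planar graphs with the most induced 6-cycles. He compares the number of copies lost on deleting a vertex with the increment of the conjectured formula, and shows that a graph in which no vertex can be deleted cheaply must be a particular blow-up. Here the blow-up is $B_t$, and we allow the deletion of a whole side of a separation, as in Mader's argument for finding highly connected subgraphs~\cite{mader72}. Our main tool is the fact that the large cliques of a highly connected $K_t$-minor-free graph are confined to two small sets of vertices. We also use the peeling process and a lemma on dense graphs from~\cite{foxwei}.

\subsection{Notation and outline of the paper}

Throughout, $h=t-1$ and $G$ denotes a graph with no $K_{h+1}$ minor. For a graph $H$ we write $|H|$ for its number of vertices, $\omega(H)$ for its clique number, $c(H)$ for its number of cliques, $c_k(H)$ for its number of $k$-cliques, and $\md(H)$ for the maximum degree of its complement. We apply the same notation to a set of vertices of $G$, meaning the subgraph it induces. A vertex is not counted among its own non-neighbours. Logarithms are to base 2, and implicit constants are absolute except in Section~\ref{sec:smaller}.

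In Section~\ref{sec:prelims} we cover the cliques with at least $h-j$ vertices by a family of dense sets, losing a factor which depends only on $j$. In Section~\ref{sec:few} we use this to show that a graph with many cliques contains $B_t$ or one close relative of it. Both theorems are proved in Section~\ref{sec:proofs}, and in Section~\ref{sec:smaller} we consider how small $\lambda$ might be.

\section{Preliminaries}\label{sec:prelims}

We need two results on disjoint paths. The first is Mader's theorem~\cite{mader78}, in the form given by Robertson, Seymour, and Thomas~\cite{rst}. Given vertex sets $Q_1,Q_2,Q_3$, call a path \emph{good} if it has one end in $Q_a$ and the other in $Q_b$ for some $a\neq b$. A single vertex lying in two of the sets is a good path.

\begin{theorem}[\cite{mader78,rst}]\label{thm:mader}
If a graph $H$ does not contain $h+1$ disjoint good paths, then there exist $W\subseteq V(H)$, a partition $Y_1,\dots,Y_r$ of $V(H)\setminus W$, and sets $X_i\subseteq Y_i$ such that
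\begin{enumerate}
\item[(i)] $|W|+\sum_i\lfloor |X_i|/2\rfloor\leq h$,
\item[(ii)] each vertex of $Y_i\setminus X_i$ lies outside $Q_1\cup Q_2\cup Q_3$ and has all its neighbours in $W\cup Y_i$, and
\item[(iii)] every good path avoiding $W$ has an edge with both ends in the same $Y_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{thomaswollan}]\label{thm:linked}
If $x_1,y_1,\dots,x_\ell,y_\ell$ are distinct vertices of a $10\ell$-connected graph, then there are $\ell$ disjoint paths, the $i$th of which joins $x_i$ to $y_i$.
\end{theorem}

For the rest of this section fix an integer $j$ with $1\leq j\leq h$, and call a clique \emph{large} if it has at least $h-j$ vertices. The idea of applying Theorem~\ref{thm:mader} to three cliques comes from work on Hadwiger's conjecture~\cite{rst,klnz}. We need a version in which the cliques may share almost all of their vertices.

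\begin{lemma}\label{lem:three}
If $G$ is $(h+9j+1)$-connected, then among any three large cliques there are two whose union has size at most $h+9j$.
\end{lemma}
\begin{proof}
Suppose that the large cliques $Q_1,Q_2,Q_3$ violate the conclusion. Any two good paths meet a common $Q_a$, so $h+1$ disjoint good paths would form a $K_{h+1}$ minor. We may therefore take $W$, $Y_i$, and $X_i$ as in Theorem~\ref{thm:mader}. Delete from $G-W$ every edge lying inside some $Y_i$, and let $A_a$ be the set of vertices which can then be reached from $Q_a\setminus W$. The sets $A_1,A_2,A_3$ are disjoint by (iii), and lie in $\bigcup_iX_i$ by (ii). In $G$, a vertex of $A_a\cap X_i$ has all its neighbours in $W\cup Y_i\cup A_a$.

We first show that no $A_a$ contains more than half of any $X_i$. Suppose that the set $I=\{i:|X_i\cap A_1|>|X_i|/2\}$ is non-empty, and put
\[
S=W\cup\bigcup_{i\in I}(X_i\setminus A_1)\cup\bigcup_{i\notin I}(X_i\cap A_1),\qquad R=\bigcup_{i\in I}Y_i\setminus S.
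\]
Then $|S|\leq h$ by (i), the set $R$ is non-empty, and every edge leaving $R$ ends in $S$. By connectivity, $V(G)=R\cup S$. A vertex of $(Q_2\cup Q_3)\setminus W$ lies in $X_i\setminus A_1$ for some $i$, so it is not in $R$. Hence $Q_2\cup Q_3\subseteq S$, a contradiction. The same applies to $A_2$ and $A_3$.

It follows that $|A_a|\leq h-|W|$ for each $a$. Let $J$ be the set of $i$ for which $X_i$ meets $A_1\cup A_2\cup A_3$, so that $|X_i|\geq2$ for $i\in J$. Since $|A_a|\geq h-j-|W|$, we obtain
\[
\sum_{i\in J}\bigl(3\lfloor|X_i|/2\rfloor-|X_i|\bigr)\leq 3(h-|W|)-3(h-j-|W|)=3j.
\]
Each summand is non-negative and at least $(|X_i|-3)/2$. Thus $|X_i|\leq 6j+3\leq 9j$ for all $i\in J$.

As $|Q_1\cup Q_2|>|W|$, there is a vertex $v$ in some $A_a\cap X_i$. If $Y_i=X_i$, then $v$ has degree at most $|W|+|A_a|+|X_i|\leq h+9j$, which is impossible. Otherwise every edge leaving the non-empty set $Y_i\setminus X_i$ ends in $W\cup X_i$, which has size at most $h+9j$. Then $V(G)=W\cup Y_i$, so $Q_1\cup Q_2\subseteq W\cup X_i$. This contradiction proves Lemma~\ref{lem:three}.
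\end{proof}

\begin{lemma}\label{lem:small_sets}
Let $s=h+250j^2$ and $n=|G|$. There is a family of at most $\max(1,n-s+1)$ sets, each of size at most $s$, such that every large clique lies in one of them.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n\leq s$, then take $V(G)$, so let $n>s$. Suppose first that $G$ is not $s$-connected. Then $G$ is the union of two proper induced subgraphs whose orders satisfy $n_1+n_2\leq n+s-1$, and every clique lies in one of them. Combine the families for these two subgraphs. If $n_1,n_2\geq s$, then we have at most $n_1+n_2-2s+2\leq n-s+1$ sets. Otherwise we have at most $1+(n-s)$.

Now suppose that $G$ is $s$-connected. We show that two sets suffice.

\begin{claim}\label{claim:close}
If $Q$ is a large clique, then at most $j$ vertices outside $Q$ have at most $10j$ non-neighbours in $Q$.
\end{claim}
\begin{proof}
Let $U$ be a set of $j+1$ such vertices, so that $h+1\leq|Q\cup U|\leq h+j+1$. The number $\ell$ of non-adjacent pairs in $Q\cup U$ is at most $10j(j+1)+\binom{j+1}{2}\leq21j^2$. The graph $H=G-(Q\cup U)$ is $248j^2$-connected, and each vertex of $Q\cup U$ has at least $248j^2$ neighbours in it. For each non-adjacent pair choose a neighbour in $H$ of each of its two vertices, with all $2\ell$ choices distinct. Joining these by Theorem~\ref{thm:linked} gives a subdivision of the complete graph on $Q\cup U$, a contradiction.
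\end{proof}

We may assume that there is a large clique $Q_1$. Let $Q_2$ be a large clique with $|Q_1\cup Q_2|>h+9j$ if there is one, and let $Q_2=Q_1$ otherwise. By Lemma~\ref{lem:three}, every large clique $Q$ satisfies $|Q\cup Q_a|\leq h+9j$ for some $a\in\{1,2\}$. Then $|Q_a\setminus Q|\leq10j$, so each vertex of $Q\setminus Q_a$ has at most $10j$ non-neighbours in $Q_a$. By Claim~\ref{claim:close}, the large cliques are covered by two sets of size at most $h+j$, and Lemma~\ref{lem:small_sets} is proved.
\end{proof}

Inside these sets we find minors by a direct construction. Part (b) of the next lemma is due to Fox and Wei~\cite{foxwei}, and we include its short proof.

\begin{lemma}\label{lem:dense}
Let $X\subseteq V(G)$ satisfy $\md(X)\leq D$, where $D\geq1$.
\begin{enumerate}
\item[(a)] For $b\in\{2,3\}$ we have $|X|-\omega(X)\leq b(h-\omega(X))+3D^{b/(b-1)}$.
\item[(b)] If $|X|-\omega(X)\geq 2D^2+2$, then $|X|+\omega(X)\leq 2h+1$.
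\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the complement in $X$ of a maximum clique of $X$. Then $U$ contains at most $h-\omega(X)$ disjoint connected sets which dominate $X$, since these form a complete minor together with the vertices of the clique.

For (a), it is therefore enough to find a connected dominating set of size at most $b$ inside any $U'\subseteq U$ with $|U'|>3D^{b/(b-1)}$. Pick $u\in U'$. The set $L$ of its neighbours in $U'$ has size greater than $D^{b/(b-1)}$, and $u$ leaves at most $D$ vertices undominated. Each undominated vertex has at most $D$ non-neighbours in $L$. By averaging, adding a suitable vertex of $L$ multiplies their number by at most $D/|L|$. After $b-1$ additions, at most $D^b/|L|^{b-1}<1$ remain.

For (b), join two vertices of $U$ in an auxiliary graph if they are adjacent in $G$ and have no common non-neighbour in $X$. This graph has minimum degree at least $|U|-1-D^2\geq|U|/2$, so by Dirac's theorem it has a matching of size $\lfloor|U|/2\rfloor$. Hence $\lfloor|U|/2\rfloor\leq h-\omega(X)$, which gives (b).
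\end{proof}

We now describe the peeling process, which was used in~\cite{foxwei,leeoum} and goes back to Kleitman and Winston~\cite{kw}. To \emph{split} a set $X$, choose $v\in X$ with $\md(X)$ non-neighbours in $X$ and form two subsets. The first is obtained by deleting $v$ (a \emph{short step}), and the second by deleting the non-neighbours of $v$ (a \emph{long step}). Every clique in $X$ lies in one of the two. Splitting repeatedly until some stopping rule applies gives a binary tree, in which a leaf is determined by the positions of the long steps on its branch. So if every branch has at most $L$ steps, of which at most $\ell$ are long, then there are at most $(L+1)^\ell$ leaves.

\begin{lemma}\label{lem:cover}
Let $n=|G|\geq h$. There is a family of at most $2^{O(j^{2/3}\log(2j))}(n-h+1)$ sets $X$, each satisfying
\[
\omega(X)\geq h-j\qquad\text{and}\qquad |X|+\omega(X)\leq 2h+3j^{2/3},
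\]
such that every large clique lies in one of them.
\end{lemma}
\begin{proof}
Start from each of the at most $n-h+1$ sets given by Lemma~\ref{lem:small_sets}. Discard a set $X$ if $\omega(X)<h-j$. Otherwise keep it if $\md(X)\leq j^{1/3}$, and split it if not. Every large clique lies in a set which is kept, and these sets satisfy the required inequality by Lemma~\ref{lem:dense}(a) with $b=2$.

If $X$ is split, then $e=|X|-h$ lies between $-j$ and $250j^2$, so each branch has $O(j^2)$ steps. Lemma~\ref{lem:dense}(a) with $b=3$ gives $e\leq 2j+3\md(X)^{3/2}$, so $\md(X)\geq(e/6)^{2/3}$ when $e\geq4j$. For $x\geq4j$, a branch therefore has $O(x^{1/3})$ long steps from sets with $x\leq e<2x$. Summing over dyadic ranges gives $O(j^{2/3})$ long steps from sets with $e\geq4j$. Every long step deletes more than $j^{1/3}$ vertices, so there are at most $5j^{2/3}+1$ others. Hence each tree has $2^{O(j^{2/3}\log(2j))}$ leaves, as required.
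\end{proof}

\begin{corollary}\label{cor:maximal}
There is an absolute constant $C\geq1$ such that if $n=|G|\geq h$, then $G$ has at most $C^j(n-h+1)$ maximal cliques with at least $h-j$ vertices.
\end{corollary}
\begin{proof}
Let $X$ be a set from Lemma~\ref{lem:cover} and let $Q$ be a maximum clique in $X$. A maximal clique $K$ of $G$ lying in $X$ is determined by $K\setminus Q$, so there are at most $2^{|X|-\omega(X)}\leq 2^{2j+3j^{2/3}}$ of them. Now sum over $X$.
\end{proof}

\section{Graphs without a tile contain few cliques}\label{sec:few}

In this section $t$ is large, and asymptotic notation refers to $t\to\infty$, uniformly in $n$. Put
\[
z=c(B_t)=3^p2^q\qquad\text{and}\qquad\gamma=\frac{z-2^w}{p}.
\]
Since $p$ and $w$ are both $2h/3+O(1)$, we have $\gamma=(1-o(1))z/p=3^{(2/3+o(1))h}$. When $q=2$, let $B'_t$ be the complete multipartite graph with $p$ parts of size 2 and one of size~3. This graph also has $z$ cliques. By a \emph{tile} we mean $B_t$, or $B'_t$ if $q=2$. Every tile $H$ satisfies $|H|+\omega(H)=2h+1$.

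Call a set of vertices \emph{octahedral} if it induces a complete multipartite graph whose parts all have size 2, and call these parts its \emph{pairs}. The empty set is octahedral. Let $\beta(H)$ be the least number of vertices whose deletion from $H$ leaves an octahedral set. The next lemma is a stability version of the inequality $c(H)\leq3^{(|H|+\omega(H))/3}$, which underlies the bound in~\cite{foxwei}.

\begin{lemma}\label{lem:stability}
Let $H$ be any graph.
\begin{enumerate}
\item[(a)] We have $c(H)\leq 3^{(|H|+\omega(H))/3}\cdot0.98^{\beta(H)}$.
\item[(b)] If $|H|+\omega(H)\leq2h+1$ and $c(H)>0.995z$, then $H$ is a tile.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r(H)=c(H)/3^{(|H|+\omega(H))/3}$ and $\kappa=2/3^{2/3}<0.98$. We prove (a) by induction on $|H|$. If $\md(H)\leq1$, then $H$ is complete multipartite with, say, $a$ parts of size 2 and $b$ of size 1. Here $r(H)=\kappa^b$ and $\beta(H)\leq b$, as required.

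Otherwise let $v$ have $d\geq2$ non-neighbours, and put $H_1=H-v$ and $H_2=H[N(v)]$. We have $c(H)=c(H_1)+c(H_2)$ and $\omega(H_2)\leq\omega(H)-1$, so
\begin{equation}\label{eq:branch}
r(H)\leq 3^{-1/3}r(H_1)+3^{-(d+2)/3}r(H_2).
\end{equation}
Also $\beta(H_1)\geq\beta(H)-1$ and $\beta(H_2)\geq\beta(H)-d-1$. Writing $\theta=3^{-1/3}/0.98<0.71$, we deduce that $r(H)/0.98^{\beta(H)}\leq\theta+3^{-1/3}\theta^{3}<1$. This proves (a).

For (b), note that $z=\kappa^q3^{(2h+1)/3}$ and $\kappa^2=3^{-1/3}+3^{-4/3}$. As $r(H)\leq1$, the hypotheses force $|H|+\omega(H)=2h+1$ and $r(H)>0.995\kappa^2$. If $\md(H)\leq1$, then $3a+2b=2h+1$, so $b\equiv q\pmod 3$. If $b\geq q+3$ we would have $c(H)\leq8z/9$, so $H=B_t$.

Otherwise consider~\eqref{eq:branch}. If $d\geq3$, or if either of $r(H_1)$ and $r(H_2)$ is at most $0.98$, then its right-hand side is at most $0.995\kappa^2$. Hence $d=2$, and by (a) both $V(H_1)$ and $V(H_2)$ are octahedral. The two non-neighbours of $v$ must then be a pair of $H_1$. So $H$ is complete multipartite with one part of size 3 and all others of size 2. Since $|H|+\omega(H)=2h+1$, we have $q=2$ and $H=B'_t$.
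\end{proof}

\begin{corollary}\label{cor:near}
Let $y\geq1$, and let $X\subseteq V(G)$ satisfy $|X|+\omega(X)\leq2h+y$ and $c(X)\geq2^{-y}z$. Then $X$ contains an octahedral set $P$ with at least $p-O(y)$ pairs such that $|X\setminus P|=O(y)$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:stability}(a) gives $\beta(X)=O(y)$. If a largest octahedral subset of $X$ has $a$ pairs, then $c(X)\leq2^{\beta(X)}3^a$, so $a\geq p-O(y)$.
\end{proof}

Let $P$ be an octahedral set in $G$ with $a$ pairs. We say that $b$ of its pairs can be \emph{bridged} if there are $b$ disjoint paths, each joining the two vertices of a pair and having no internal vertex in $P$. In that case $G$ has a complete multipartite minor with $a-b$ parts of size 2 and $2b$ of size 1. Taking one vertex from each part and grouping the remaining vertices in twos gives a complete minor of order $2b+\lfloor3(a-b)/2\rfloor$. Therefore
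\begin{equation}\label{eq:bridge}
3a+b\leq2h+1.
\end{equation}
With $b=0$ this shows that $a\leq w$ and $3^a\leq z$. Counting the choices in each pair separately, we deduce that every $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq:count}
c(X)\leq 2^{|X\setminus P|}\,(2/3)^{|P\setminus X|}\,z.
\end{equation}
We will also apply~\eqref{eq:count} to $X\cap N(v)$, in order to bound the number of cliques in $X$ containing a vertex $v$.

\begin{lemma}\label{lem:no_tile}
Let $m=\lceil h^{3/4}\rceil$ and $s=w+m$. If $G$ has $n>s$ vertices and no induced subgraph of $G$ is a tile, then $c(G)\leq0.999\gamma(n-s)$.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample with $n$ minimal. Since $0.999\gamma>2^h$ and $h>s$, we have $n>h\geq s+1$. By minimality every vertex lies in more than $0.999\gamma$ cliques, and so has degree greater than $s$. If $G$ were the union of two proper induced subgraphs sharing at most $s$ vertices, then their orders $n_1$ and $n_2$ would both exceed $s$. This would give
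\[
c(G)\leq0.999\gamma(n_1+n_2-2s)\leq0.999\gamma(n-s).
\]
Hence $G$ is $s$-connected.

Apply Lemma~\ref{lem:cover} with $j=h$ to obtain a family $\mathcal X$ covering all the cliques of $G$. As $n\leq(s+1)(n-s)$ and $z=O(h\gamma)$,
\begin{equation}\label{eq:negligible}
|\mathcal X|\cdot2^{-h^{0.7}}z=o(\gamma(n-s)).
\end{equation}
Call $X\in\mathcal X$ \emph{rich} if $c(X)\geq2^{-h^{0.7}}z$. By~\eqref{eq:negligible} there is a rich set. By Corollary~\ref{cor:near}, each rich $X$ contains an octahedral set $P_X$ with $p+O(h^{0.7})$ pairs and $|X\setminus P_X|=O(h^{0.7})$. Fix one of these octahedral sets and call it $P$. By~\eqref{eq:bridge}, it is not possible to bridge $m$ pairs of $P$.

\begin{claim}\label{claim:one_place}
For every rich $X$ we have $|P\setminus P_X|\leq4m$.
\end{claim}
\begin{proof}
Otherwise $|P_X\setminus P|\geq3m$, as the sizes of the two sets differ by $o(m)$. Both sets have at least $s$ vertices. By Menger's theorem there are $s$ disjoint paths from $P$ to $P_X$, each meeting $P$ only in its first vertex and $P_X$ only in its last. Since $P$ has at most $w$ pairs, there are $m$ pairs both of whose vertices start such a path. Retain only these $2m$ paths.

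For each of the $m$ pairs, the last vertices of its two paths are either adjacent or form a pair of $P_X$. In the first case join them by their edge. In the second join them through a vertex of $P_X\setminus P$ which has not yet been used. There are enough such vertices, because the retained paths occupy at most $2m$ of them. We have bridged $m$ pairs of $P$, a contradiction.
\end{proof}

Let $Y$ be the set of vertices which are adjacent to both vertices of at least $p/4$ pairs of $P$. Then $P\subseteq Y$. Also $|Y\setminus P|<m$, since any $m$ vertices of $Y\setminus P$ could be used to bridge $m$ pairs.

Let $X$ be rich. By Claim~\ref{claim:one_place}, each vertex of $X\setminus Y$ has at least $p/2$ non-neighbours in $P_X$. So~\eqref{eq:count}, applied with $P_X$, shows that the number of cliques in $X$ which are not contained in $Y$ is at most
\[
|X|\cdot2^{O(h^{0.7})}(2/3)^{p/2}z\leq2^{-h^{0.7}}z.
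\]
It now follows from~\eqref{eq:negligible} that $c(Y)\geq c(G)-o(\gamma(n-s))$. Since $n-s\geq|P|-s=(1-o(1))p$, we conclude that
\begin{equation}\label{eq:Y}
c(Y)\geq(0.999-o(1))z.
\end{equation}

We cannot yet apply Lemma~\ref{lem:dense}(b), because $m$ is larger than $\sqrt h$. A second round of peeling overcomes this.

\begin{claim}\label{claim:second}
The set $Y$ contains an octahedral set $P'$ with $|Y\setminus P'|=O(h^{0.4})$.
\end{claim}
\begin{proof}
Starting from $Y$, discard a set $X$ if $|P\setminus X|>4m$. Otherwise keep it if $\md(X)\leq h^{0.4}$, and split it if not. Every set which is split has size between $|P|-4m$ and $|P|+m$. So each branch has $O(m)$ steps, of which $O(h^{0.35})$ are long, and there are $2^{o(h^{0.4})}$ leaves.

By~\eqref{eq:count}, a discarded set contains at most $2^m(2/3)^{4m}z\leq2^{-m}z$ cliques. Hence by~\eqref{eq:Y} we keep some set $X$ with $c(X)\geq2^{-h^{0.4}}z$. We have $|X|-\omega(X)\geq|P|-4m-h\geq h/4$, so Lemma~\ref{lem:dense}(b) gives $|X|+\omega(X)\leq2h+1$. By Corollary~\ref{cor:near}, $X$ contains an octahedral set $P'$ with at least $p-O(h^{0.4})$ pairs.

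As $|Y|\leq2w+m$, we have $|Y\setminus P'|\leq2m$. Thus all but at most $2m$ pairs of $P$ are pairs of $P'$, and each vertex of $Y$ is adjacent to both vertices of at least $p/4-2m\geq2m$ pairs of $P'$. We can therefore bridge $|Y\setminus P'|$ pairs of $P'$, and the claim follows from~\eqref{eq:bridge}.
\end{proof}

Form $Y'$ by deleting from $Y$ every vertex with more than $h^{0.45}$ non-neighbours in $P'$. By~\eqref{eq:count} and Claim~\ref{claim:second}, each deleted vertex lies in at most $2^{O(h^{0.4})}(2/3)^{h^{0.45}}z$ cliques of $Y$. Hence $c(Y')>0.995z$ by~\eqref{eq:Y}. Moreover $\md(Y')\leq2h^{0.45}$, and $|Y'|-\omega(Y')\geq h/4$ because $P'\subseteq Y'$. By Lemma~\ref{lem:dense}(b) we have $|Y'|+\omega(Y')\leq2h+1$, so $Y'$ induces a tile by Lemma~\ref{lem:stability}(b). This contradiction proves Lemma~\ref{lem:no_tile}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:total} and~\ref{thm:wood}}\label{sec:proofs}

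The two proofs have the same shape. Either the graph has too few cliques, or it contains a subgraph to which the rest of the graph can attach only along cliques.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Let $g(n)=2^w+\gamma(n-w)$, so that $g(|B_t|)=z$. If $n_1+n_2=n+r$, then
\begin{equation}\label{eq:glue}
g(n_1)+g(n_2)-2^r=g(n)+(2^w-2^r)-\gamma(w-r).
\end{equation}
Taking $r=w$ shows that every $n$-vertex $(B_t,w)$-cockade has $g(n)$ cliques. Such a cockade exists whenever $n-w$ is a positive multiple of $p$. As $f(n,t)$ increases with $n$, the last sentence of the theorem will follow from the rest.

We prove by induction on $n\geq w$ that $c(G)\leq g(n)$, with equality for $n>w$ only if $G$ is a $(B_t,w)$-cockade. The case $n=w$ is trivial, so let $n>w$. Suppose first that $G$ has no induced tile, and let $s$ be as in Lemma~\ref{lem:no_tile}. If $n\leq s$, then $c(G)\leq2^s<\gamma<g(n)$. If $n>s$, then that lemma gives $c(G)<g(n)$.

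Now suppose that $X$ induces a tile. If $X=V(G)$, then either $G=B_t$, or $G=B'_t$ and $c(G)=z<g(|B_t|+1)=g(n)$. Otherwise let $U$ be the vertex set of a component of $G-X$. If $U$ had two non-adjacent neighbours in $X$, then the graph $H$ obtained from the tile by joining them would be a minor of $G$. But $\md(H)\leq2$ and $|H|+\omega(H)=2h+2$, contrary to Lemma~\ref{lem:dense}(b) applied to $H$.

The neighbours of $U$ in $X$ therefore lie in a maximum clique $K$ of the tile. Its size $r$ is $w$ for $B_t$ and $w-1$ for $B'_t$. Let $G_1=G-U$ and $G_2=G[U\cup K]$. Each has at least $w$ and fewer than $n$ vertices, and $c(G)=c(G_1)+c(G_2)-2^r$. Since $\gamma>2^w$, the induction hypothesis and~\eqref{eq:glue} give $c(G)\leq g(n)$. Equality requires that $r=w$ and that both $G_1$ and $G_2$ attain the bound. Both then have more than $w$ vertices, so both are $(B_t,w)$-cockades, and hence so is $G$.
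\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wood}]
Let $\lambda=1-1/(10C)$, with $C$ as in Corollary~\ref{cor:maximal}, and let $\lambda t<k\leq h$. Write $g_k(n)=\binom{h-1}{k}+(n-h+1)\binom{h-1}{k-1}$ for the right-hand side of~\eqref{eq:wood}. We have $g_k(h)=\binom hk$, and if $n_1+n_2=n+h-1$, then
\begin{equation}\label{eq:gluek}
g_k(n_1)+g_k(n_2)-\binom{h-1}{k}=g_k(n).
\end{equation}
Hence every $n$-vertex $(t-2)$-tree has $g_k(n)$ cliques of size $k$. We show by induction on $n\geq h$ that every other $G$ has fewer. This is clear for $n=h$, so let $n>h$.

Suppose first that $\omega(G)<h$. Then each $k$-clique lies in a maximal clique of size $h-j$ for some $1\leq j\leq h-k$. Using $\binom{h-j}{k}\leq(1-k/h)^j\binom hk$ and Corollary~\ref{cor:maximal}, we obtain
\[
c_k(G)\leq(n-h+1)\binom hk\sum_{j\geq1}\bigl(C(1-\lambda)\bigr)^j=\frac{h}{9k}(n-h+1)\binom{h-1}{k-1}<g_k(n).
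\]

Now suppose that $G$ has an $h$-clique $Q$, and let $U$ be the vertex set of a component of $G-Q$. Some $v\in Q$ has no neighbour in $U$, since otherwise contracting $U$ gives $K_{h+1}$. Let $G_1=G-U$ and $G_2=G[U\cup(Q\setminus\{v\})]$. Each has at least $h$ and fewer than $n$ vertices, and $c_k(G)=c_k(G_1)+c_k(G_2)-\binom{h-1}{k}$. By the induction hypothesis and~\eqref{eq:gluek}, $c_k(G)\leq g_k(n)$. If equality holds, then $G_1$ and $G_2$ are $(t-2)$-trees, and hence so is $G$.
\end{proof}

\section{Smaller cliques}\label{sec:smaller}

The value of $\lambda$ given by our proof is very close to 1, and we have not determined the best one. We can, however, locate the point at which~\eqref{eq:wood} ceases to be correct up to a constant factor. Let $\mu_0=(\sqrt5-1)/2=0.618\ldots$, and let $R(t,k)$ be the supremum of $f_k(n,t)/g_k(n)$ over all $n\geq t-1$. The proof below uses Zykov's theorem~\cite{zykov} that among graphs with a given order and clique number, the Tur\'an graph has the most $k$-cliques.

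\begin{proposition}\label{prop:golden}
Fix $0<\mu<1$, and let $t\to\infty$ with $k/t\to\mu$. If $\mu<\mu_0$, then $R(t,k)\to\infty$. If $\mu>\mu_0$, then $R(t,k)$ is bounded.
\end{proposition}
\begin{proof}
Implicit constants may now depend on $\mu$. Let $\rho=(1+\mu)^2(1-\mu)$, which is greater than 1 if $\mu<\mu_0$ and less than 1 if $\mu>\mu_0$.

Suppose that $\mu<\mu_0$, and fix a positive integer $a$. Let $H$ be complete multipartite with $2a$ parts of size 2 and $h-3a$ of size 1. As $|H|+\omega(H)=2h$, it has no $K_t$ minor, and
\[
c_k(H)=\sum_{i}\binom{2a}{i}2^i\binom{h-3a}{k-i}=(\rho^a+o(1))\binom hk.
\]
In an $(H,h-a)$-cockade, each further copy of $H$ adds $2a$ vertices and at least $c_k(H)-\binom hk$ cliques of size $k$. Hence $\liminf R(t,k)\geq(\rho^a-1)/(2a)$, and $a$ was arbitrary.

Now suppose that $\mu>\mu_0$, and let $n=|G|\geq h$. By Corollary~\ref{cor:maximal}, the number of $k$-cliques lying in an $h$-clique is $O\bigl((n-h+1)\binom hk\bigr)$. Fix $1\leq j\leq h-k$ and a set $X$ from Lemma~\ref{lem:cover}. Write $\omega(X)=h-i$, so that $|X|-\omega(X)\leq2i+3j^{2/3}$. Let $N_X$ count the $k$-cliques contained in some maximal clique of $G$ which has size $h-j$ and lies in $X$. As in the proof of Corollary~\ref{cor:maximal}, and since $k\geq h/2$,
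\begin{equation}\label{eq:first}
N_X\leq2^{2i+3j^{2/3}}\,2^{-j}\binom hk.
\end{equation}

For a second bound, let $a_1,\dots,a_{h-i}$ be the part sizes of the Tur\'an graph with $|X|$ vertices and $h-i$ parts. These are bounded, as $|X|\leq5h$ and $h-i\geq k$. By Zykov's theorem, $N_X$ is at most the coefficient $T_k$ of $y^k$ in $T(y)=\prod_r(1+a_ry)$. Put $x=k/(h-k)$ and $\rho'=(1+2x)^2/(1+x)^3=\rho+o(1)$. Bernoulli's inequality gives
\[
T(x)\leq(1+x)^{h-i}\left(\frac{1+2x}{1+x}\right)^{|X|-\omega(X)}\leq2^{3j^{2/3}}(\rho')^i(1+x)^h.
\]
The ratio $T_kx^k/T(x)$ is a point probability for a sum of $h-i$ independent Bernoulli variables with means bounded away from 0 and 1, so it is $O(h^{-1/2})$. By Stirling's formula, $\binom hkx^k/(1+x)^h=\Theta(h^{-1/2})$. Therefore
\begin{equation}\label{eq:second}
N_X=O\left(2^{3j^{2/3}}(\rho')^i\binom hk\right).
\end{equation}

Use~\eqref{eq:first} when $i<j/4$ and~\eqref{eq:second} otherwise. Summing over $X$, the contribution of $j$ is at most
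\[
2^{O(j^{2/3}\log(2j))}\max\bigl(2^{-j/2},(\rho')^{j/4}\bigr)\,(n-h+1)\binom hk.
\]
For large $t$, $\rho'$ is less than 1 and bounded away from it. The sum over $j$ is then $O\bigl((n-h+1)\binom hk\bigr)=O(g_k(n))$, which proves Proposition~\ref{prop:golden}.
\end{proof}

In particular, any $\lambda$ in Conjecture~\ref{conj:wood} is at least $\mu_0$. Weaker lower bounds on $\lambda$ were obtained from complete multipartite graphs in~\cite{shiwei,wood16}. It remains open whether~\eqref{eq:wood} holds exactly for every fixed $\mu>\mu_0$ and all large $t$.

\end{document}
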